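\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Eff}{{\cal E}\! f\! f}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\IND}{{\rm IND}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cU}{{\cal U}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}

\newenvironment{proof}{\noindent {\bf Proof}. \nopagebreak }{\nopagebreak\hfill\rule{2mm}{3mm}\medskip}
\newenvironment{rlist}{\begin{enumerate}\renewcommand{\labelenumi}{\roman{enumi})}}{\end{enumerate}}
\newenvironment{alist}{\begin{enumerate}\renewcommand{\labelenumi}{\alph{enumi})}}{\end{enumerate}}

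\title{The Number-Theoretic Functions of\\ Basic Subtoposes of the Effective Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
In Hyland's effective topos $\Eff$ (\cite{Hyl}) the functions from natural numbers to natural numbers are the recursive ones. A subtopos may have more of them, and they form one of its most concrete invariants. Lee and van Oosten (\cite{LvO}) showed that every local operator in $\Eff$ is an internal join of {\em basic\/} ones, which are generated by a single family $\cA$ of subsets of $\N$. We write $\Rep(\cA)$ for the set of number-theoretic functions of the subtopos given by $\cA$.

This set is known in a number of cases. In \cite{LvO} it is shown that certain combinatorial families give only recursive functions, whereas Pitts' local operator (\cite{Pitts}), which comes from the filter of cofinite sets, gives all arithmetical functions; as a consequence its subtopos satisfies true arithmetic. Van Oosten (\cite{vO}) then proved that Pitts' operator gives exactly the hyperarithmetical functions, and Kihara (\cite{Kih}) obtained the same answer for the filter of sets of density one. The strongest results we know of are due to Kihara and Ng (\cite{KN}): every free $\Delta^1_1$ filter gives exactly the hyperarithmetical functions, each function is given by some filter, and no filter gives them all.

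The present paper determines all possible values of $\Rep(\cA)$, for four classes of families and without any assumption of definability.
\begin{rlist}
\item For {\em finite families\/} there are two values: the set of recursive functions and the set of all functions (theorem~\ref{finite}).
\item For {\em arbitrary families\/} the values are exactly the countable Turing ideals and the set of all functions (theorem~\ref{ideals}).
\item For {\em free filters\/} they are exactly the countable Turing ideals which are closed under hyperarithmetical reducibility (theorem~\ref{filters}).
\item For {\em free ultrafilters\/} they are exactly the sets of total functions of Spector classes (theorem~\ref{ultra}). Here we also determine the partial functions.
\end{rlist}
Each ideal in iii) is obtained already by restricting Pitts' family to a suitable infinite set. It is also obtained within every Kat\v{e}tov equivalence class of free filters, and each ideal in iv) is obtained within every isomorphism class of free ultrafilters. So the functions of a filter say nothing about its Kat\v{e}tov class. Being an ultrafilter, on the other hand, is a real restriction: some ideals in iii) do not occur in iv).

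To mention some instances: there is a basic subtopos which satisfies true arithmetic and has only the arithmetical functions; there is an ultrafilter which gives only the hyperarithmetical functions; and there is one which gives precisely the $\Delta^1_2$ functions. Along the way we extend the theorem of Kihara and Ng to $\Sigma^1_1$ and $\Pi^1_1$ filters, and we show that every Spector class on $\N$ is the class of inductive relations of an ultrafilter.

Section 1 sets up the calculus of basic local operators, and section 2 states the results we take from the literature. Section 3 proves i) and ii), and section 4 proves iii). Section 5 contains what we need about Spector classes; iv) is proved in section 6. In section 7 we return to true arithmetic.

\subsection*{Notation}
We write $ea$ for the value at $a$ of the partial recursive function with index $e$; the statement $ea\in q$ includes that $ea$ is defined. Tuples are coded by $\langle\ \rangle$, and $\lambda x.t$ is an index given by the S-m-n theorem. For $A,B\subseteq\N$,
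$$A\wedge B=\{\langle a,b\rangle\,|\,a\in A,\ b\in B\},\qquad A\to B=\{e\,|\,ea\in B\text{ for all }a\in A\}.$$
Finite objects are identified with their codes, and a set $X$ with its characteristic function ($X(n)=1$ iff $n\in X$). The string of the first $n$ values of $X$ is $X{\upharpoonright}n$, and $A\subseteq^*B$ means that $A-B$ is finite.

A {\em family\/} is a nonempty set of subsets of $\N$. A filter on $\N$ is {\em free\/} if it contains all cofinite sets and does not contain $\emptyset$. A {\em Turing ideal\/} is a nonempty set of functions $\N\to\N$ closed under Turing reducibility and under the join $\oplus$. References to \cite{LvO} follow the numbering of the arXiv version.

\section{Basic local operators and representable functions}
The basic local operator of a family $\cA$ is $L(G_\cA)$, the least local operator above the monotone map $G_\cA(p)=\bigcup_{A\in\cA}(A\to p)$. We use the following presentation of it, which goes back to Pitts (see \cite{LvO}, 2.1).
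\begin{definition}\label{Jdef}\em For $p\subseteq\N$, let $J_\cA(p)$ be the least set $q\subseteq\N$ such that
\begin{itemize}
\item[] $\langle 0,x\rangle\in q$ for all $x\in p$, and
\item[] $\langle 1,e\rangle\in q$ whenever $e\in A\to q$ for some $A\in\cA$.
\end{itemize}
A number $e$ {\em represents\/} a partial function $\psi$ (with respect to $\cA$) if $en\in J_\cA(\{\psi(n)\})$ for all $n$ in the domain of $\psi$. The set of representable total functions is $\Rep(\cA)$.
\end{definition}
If $\emptyset\in\cA$, the subtopos $\Eff_\cA$ determined by $J_\cA$ is trivial. Otherwise $J_\cA(\emptyset)=\emptyset$, and $\Rep(\cA)$ is the set of arrows $N\to N$ in $\Eff_\cA$. By `induction on $z$' we mean induction on the stage at which $z$ enters $J_\cA(p)$.

Part ii) of the next lemma is a form of \cite{LvO}, 4.13 and 4.16.
\begin{lemma}\label{compare} Let $\cA$ and $\cB$ be families.
\begin{rlist}
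\item If every member of $\cA$ includes a member of $\cB$, then $J_\cA(p)\subseteq J_\cB(p)$.
\item If every member of $\cA$ meets every member of $\cB$, and $z\in J_\cA(\{v\})\cap J_\cB(\{w\})$, then $v=w$.
\item If $\cB$ consists of finite sets whose codes are enumerated recursively in $X$, then the relation $z\in J_\cB(\{v\})$ is r.e.\ in $X$, uniformly in the enumeration.
\end{rlist}
\end{lemma}
\begin{proof} For i), $J_\cB(p)$ satisfies the two conditions defining $J_\cA(p)$. For ii) use induction on $z\in J_\cA(\{v\})$. The case $z=\langle 0,v\rangle$ is clear. If $z=\langle 1,e\rangle$, let $A\in\cA$ and $B\in\cB$ witness the two memberships, and apply the induction hypothesis to $ea$ for some $a\in A\cap B$. In iii) each rule has finitely many premises, so membership is witnessed by a finite derivation.\end{proof}

\begin{lemma}\label{oracle} There are partial recursive functions $\beta$ and $\tau$ such that for every $\cA$:
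\begin{rlist}
\item if $z\in J_\cA(p)$ and $d\in p\to J_\cA(q)$, then $\beta(z,d)\in J_\cA(q)$;
\item if $e$ represents a partial function $g$, and the $i$-th oracle machine with oracle $g$ and input $n$ halts with output $m$, consulting $g$ only on its domain, then $\tau(i,e,n)\in J_\cA(\{m\})$.
\end{rlist}
\end{lemma}
\begin{proof} By the recursion theorem take $\beta$ with
$$\beta(\langle 0,x\rangle,d)\simeq dx,\qquad \beta(\langle 1,e\rangle,d)=\langle 1,\lambda a.\beta(ea,d)\rangle .$$
Then i) follows by induction on $z$. For a machine configuration $c$, define $\tau^*(c,e)$ by running the machine from $c$. If it halts with output $m$ without a question, return $\langle 0,m\rangle$. If its first question is $x$, return $\beta(ex,\lambda y.\tau^*(c_y,e))$, where $c_y$ is the configuration after the answer $y$. Let $\tau(i,e,n)$ be the value at the initial configuration. Then ii) follows from i) by induction on the number of questions still to be asked.\end{proof}

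\begin{corollary}\label{countable} $\Rep(\cA)$ is a Turing ideal. It contains all functions if $J_\cA(\{0\})\cap J_\cA(\{1\})\neq\emptyset$, and it is countable otherwise.
\end{corollary}
\begin{proof} The index $\lambda n.\langle 0,0\rangle$ represents the zero function, closure under joins is clear, and \ref{oracle} gives closure under Turing reducibility. As a function is Turing equivalent to its graph, it remains to look at sets. If $z$ lies in the intersection, $\lambda n.z$ represents every set. If the intersection is empty, each number represents at most one set.\end{proof}

For families $\cA$ and $\cB$ put
$$\cA\sqcap\cB=\{(\{0\}\wedge A)\cup(\{1\}\wedge B)\,|\,A\in\cA,\ B\in\cB\}.$$
\begin{lemma}\label{meet} $\Rep(\cA\sqcap\cB)=\Rep(\cA)\cap\Rep(\cB)$.
\end{lemma}
\begin{proof} An index of a function on a disjoint union amounts to a pair of indices, so $G_{\cA\sqcap\cB}$ is isomorphic to the pointwise meet of $G_\cA$ and $G_\cB$. The map $L$ preserves finite meets (\cite{LvO}, 1.2). Hence there are recursive translations in both directions between $J_{\cA\sqcap\cB}(p)$ and $J_\cA(p)\wedge J_\cB(p)$, independent of $p$.\end{proof}

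\section{Known results}
The first result identifies the large case in \ref{countable}; see \cite{LvO}, 3.1.
\begin{proposition}[Hyland--Pitts]\label{HP} If $\emptyset\notin\cA$ and $J_\cA(\{0\})\cap J_\cA(\{1\})\neq\emptyset$, then $J_\cA$ is the double negation operator, so $\Eff_\cA$ is equivalent to {\rm Set}.
\end{proposition}
Next is Theorem 6.3 of \cite{LvO}, stated for basic operators.
\begin{theorem}[Lee--van Oosten]\label{LvOtrue} If $\emptyset\notin\cA$ and every arithmetical set is in $\Rep(\cA)$, then $\Eff_\cA$ satisfies true arithmetic.
\end{theorem}
The following is Theorem F of \cite{KN}, where the degrees of the members of $\Rep(\cF)$ are called the Turing degree profile of $\cF$. The case of the cofinite filter is Theorem 2.2 of \cite{vO}. Our proofs do not depend on either.
\begin{theorem}[Kihara--Ng]\label{KNthm} If $\cF$ is a free $\Delta^1_1$ filter, $\Rep(\cF)$ is the set of hyperarithmetical functions.
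\end{theorem}
From degree theory we need the exact pair theorem (\cite{Spe}).
\begin{theorem}[Spector]\label{exact} For every countable Turing ideal $\cI$ there are sets $X$ and $Y$ such that $\cI$ consists of the functions recursive in both.
\end{theorem}
Finally we recall some hyperarithmetical theory (\cite{SacHRT}). A set $Y$ is hyperarithmetical in $Z$ iff $Y$ and its complement are $\Pi^1_1$ in $Z$, iff $Y$ is recursive in $H^Z_b$ for some $b$ in Kleene's $\cO^Z$. Here $H^Z_1=Z$, $H^Z_{2^b}$ is the jump of $H^Z_b$, and $H^Z_{3\cdot 5^d}=\{\langle n,x\rangle\,|\,x\in H^Z_{\{d\}^Z(n)}\}$. The least fixed point of a monotone operator arithmetical in $Z$ is $\Pi^1_1$ in $Z$. The relation $Y=\cO^Z$ is $\Pi^1_1$ in the variables $Y$ and $Z$.

\section{Finite families and arbitrary families}
Lee and van Oosten showed that their families $O^\alpha_m$ (for $2m<\alpha$) represent only recursive functions (\cite{LvO}, 5.9). Abou Samra and Madore (\cite{ASM}) showed the same for the basic operators which they call co-Turing degrees (of nonzero Turing degrees). For finite families there is a general dichotomy.
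\begin{theorem}\label{finite} If $\cA$ is finite, then $\Rep(\cA)$ is the set of recursive functions or the set of all functions.
\end{theorem}
\begin{proof} Let $\cA=\{A_1,\ldots,A_k\}$, and suppose $e$ represents a nonrecursive function $f$. We find an element of $J_\cA(\{0\})\cap J_\cA(\{1\})$.

For a $k\times k$ matrix $M=(a_{il})$ of numbers, let ${\cal R}_M$ be the family of its rows and ${\cal C}_M$ the family of its columns, each regarded as a finite set. Every row meets every column. Say that {\em the rows err\/} if $en\in J_{{\cal R}_M}(\{v\})$ for some $n$ and some $v\neq f(n)$, and similarly for the columns. By \ref{compare}iii) both properties of $M$ are r.e.\ in $f$. Put
$$P=\{M\,|\,a_{il}\in A_i\text{ for all }i,l\},\qquad Q=\{M\,|\,a_{il}\in A_l\text{ for all }i,l\}.$$

Let $M\in P$. By \ref{compare}i) we have $en\in J_{{\cal R}_M}(\{f(n)\})$ for all $n$. By \ref{compare}ii), therefore, the columns do not err. The rows do err: otherwise $f(n)$ would be the unique $v$ with $en\in J_{{\cal R}_M}(\{v\})$, and $f$ would be recursive. Symmetrically, for $M\in Q$ the columns err and the rows do not. So a machine with oracle $f$ which searches for both kinds of error can output $0$ on $P$ and $1$ on $Q$. By \ref{oracle}ii) there is an index $d$ which lies both in $P\to J_\cA(\{0\})$ and in $Q\to J_\cA(\{1\})$.

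Now consider the number
$$z=\langle 1,\lambda a_{11}.\langle 1,\lambda a_{12}.\cdots\langle 1,\lambda a_{kk}.\langle 0,(a_{il})\rangle\rangle\cdots\rangle\rangle .$$
Using the set $A_i$ at the variable $a_{il}$ we see that $z\in J_\cA(P)$, and using $A_l$ we see that $z\in J_\cA(Q)$. Hence $\beta(z,d)\in J_\cA(\{0\})\cap J_\cA(\{1\})$, and \ref{countable} applies.\end{proof}

Both values occur, for $\{\{0\}\}$ and $\{\{0\},\{1\}\}$ respectively. With infinitely many sets the picture changes completely, even if the sets themselves are finite.
\begin{proposition}\label{principal} For each $X\subseteq\N$ there are countable families $\cA_X$ and $\cB_X$ such that $\cA_X$ has the finite intersection property, $\cB_X$ consists of pairwise intersecting finite sets, and
$$\Rep(\cA_X)=\Rep(\cB_X)=\{f\,|\,f\leq_TX\}.$$
\end{proposition}
\begin{proof} For a nonempty binary string $\sigma$, let $\bar\sigma$ be the infinite sequence obtained by repeating the last digit of $\sigma$ forever. Put
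$$A_n=\{\sigma\,|\,\bar\sigma(n)=X(n)\},\qquad B_n=\{\sigma\in A_n\,|\,\sigma\text{ has length at most }n+2\},$$
and let $\cA_X=\{A_n\,|\,n\in\N\}$, $\cB_X=\{B_n\,|\,n\in\N\}$. Finitely many $A_n$ have a long initial segment of $X$ in common. For $n<m$, any string of length $n+2$ whose last two digits are $X(n),X(m)$ lies in $B_n\cap B_m$.

The index $\lambda n.\langle 1,\lambda\sigma.\langle 0,\bar\sigma(n)\rangle\rangle$ represents $X$ with respect to $\cA_X$, and $\Rep(\cA_X)\subseteq\Rep(\cB_X)$ by \ref{compare}i). If $e$ represents $f$ with respect to $\cB_X$, then by \ref{compare}ii) $f(n)$ is the unique $v$ with $en\in J_{\cB_X}(\{v\})$. By \ref{compare}iii), $f$ is recursive in $X$.\end{proof}

\begin{theorem}\label{ideals} A set of functions is of the form $\Rep(\cA)$ if and only if it is a countable Turing ideal or the set of all functions. For a countable Turing ideal, $\cA$ can be taken to be a countable family of pairwise intersecting finite sets; it can also be taken to be a countable family with the finite intersection property.
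\end{theorem}
\begin{proof} The condition is necessary by \ref{countable}. Given a countable Turing ideal, choose $X$ and $Y$ by \ref{exact}. By \ref{meet} and \ref{principal}, the families $\cB_X\sqcap\cB_Y$ and $\cA_X\sqcap\cA_Y$ are as required.\end{proof}

\section{Filters}
A free filter can take limits. The next two statements relativize the arguments of \cite{LvO}, 5.18 and \cite{vO}, 2.2.
\begin{lemma}\label{jump} For each arithmetical formula $\chi(x,Z)$ there is a recursive function $\kappa$ such that, with respect to any free filter, if $e$ represents a set $Z$ then $\kappa(e)$ represents $\{x\,|\,\chi(x,Z)\}$.
\end{lemma}
\begin{proof} By Post's theorem and \ref{oracle} it suffices to treat the jump $Z'$. Let $i$ be a machine which, with oracle $Z$ and input $\langle x,s\rangle$, computes the usual $s$-step approximation to $Z'(x)$. For each $x$ this approximation is correct for cofinitely many $s$. So $\lambda x.\langle 1,\lambda s.\tau(i,e,\langle x,s\rangle)\rangle$ represents $Z'$.\end{proof}

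\begin{proposition}\label{hypclosed} For a free filter $\cF$, the Turing ideal $\Rep(\cF)$ is countable and closed under hyperarithmetical reducibility.
\end{proposition}
\begin{proof} Countability follows from \ref{compare}ii) and \ref{countable}. Let $e$ represent a set $Z$, and let $\kappa$ be as in \ref{jump} for the jump. By the recursion theorem take a partial recursive $h$ with $h(1)=e$, $h(2^b)\simeq\kappa(h(b))$ for $b>0$, and
$$h(3\cdot 5^d)=\lambda\langle n,x\rangle.\beta(\tau(d,e,n),\lambda b.h(b)x).$$
By induction along $\cO^Z$, $h(b)$ represents $H^Z_b$ for all $b\in\cO^Z$.\end{proof}

For the converse we store the members of a given ideal in certain columns of an infinite table. Each of these columns is easy to read once its number is known. The numbers are chosen so that no single index can profit from more than finitely many of them. The clause c) below, which controls this choice, is in the spirit of the rank analysis of Hechler forcing (\cite{BD}).
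\begin{theorem}\label{filters} A set $\cI$ of functions is of the form $\Rep(\cF)$ for a free filter $\cF$ if and only if it is a countable Turing ideal closed under hyperarithmetical reducibility. In that case $\cF$ can be taken countably generated.
\end{theorem}
\begin{proof} One direction is \ref{hypclosed}. For the other, let $X_0,X_1,\ldots$ list the sets in $\cI$.

A {\em table\/} is a finite partial function from $\N\times\N$ to $\{0,1\}$; its entries at arguments $(k,m)$ are said to lie in {\em column\/} $k$. We identify tables with numbers by an effective bijection, and write $[s]$ for the set of tables extending $s$. We shall choose distinct numbers $k_0,k_1,\ldots$, and put
$$K_n=\{k_0,\ldots,k_{n-1}\},\qquad\theta(k_i,m)=X_i(m).$$
Let $\theta_n$ be the restriction of the partial function $\theta$ to the columns in $K_n$. The filter $\cF$ is generated by the sets $[s]$ for finite $s\subseteq\theta$. It is free, since a table lies outside $[s]$ as soon as $s$ has more entries. The index $\lambda m.\langle 1,\lambda a.\langle 0,a(k_i,m)\rangle\rangle$ represents $X_i$. So $\cI\subseteq\Rep(\cF)$, however the $k_i$ are chosen.
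\medskip

\noindent Suppose $k_0,\ldots,k_{n-1}$ are known. For a finite set $C$ disjoint from $K_n$, call a table {\em $(n,C)$-permitted\/} if each of its entries either belongs to $\theta_n$ or lies in a column from $C$. Let $R_n$ be the least set of triples $(C,z,v)$, with $C$ as above, $z\in\N$ and $v\in\{0,1\}$, such that:
\begin{alist}
\item $(C,\langle 0,v\rangle,v)\in R_n$;
\item if for some $(n,C)$-permitted $s$ we have that $ea$ is defined and $(C,ea,v)\in R_n$ for all $a\in[s]$, then $(C,\langle 1,e\rangle,v)\in R_n$;
\item if $(C\cup\{k\},z,v)\in R_n$ for infinitely many $k$, then $(C,z,v)\in R_n$.
\end{alist}
The set $R_n$ is $\Pi^1_1$ in $X_0\oplus\cdots\oplus X_{n-1}$.
\begin{quote}{\sl Claim 1: if $(C,z,v)$ and $(C',z,v')$ are in $R_n$ and $C\cap C'=\emptyset$, then $v=v'$.}\end{quote}
Use induction on the pair of stages at which the triples enter $R_n$, ordered lexicographically. If the first enters by c), there is a $k\notin C'$ such that $(C\cup\{k\},z,v)$ entered earlier, and the induction hypothesis applies. The same works if the second enters by c). Otherwise, by the form of $z$, both enter by a) or both by b). In the first case $v=v'$. In the second, let $z=\langle 1,e\rangle$ and let $s,s'$ be the two permitted tables. They agree with $\theta_n$ on the columns in $K_n$ and have no other column in common. So $a=s\cup s'$ is a table in $[s]\cap[s']$, and the induction hypothesis applies to $ea$. This proves Claim 1.
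\medskip

\noindent We now choose the $k_l$ in stages. During the construction we make {\em promises}, which are triples $(n,z,v)$. Such a triple is {\em intact at stage\/} $l$ if $n\leq l$ and $(K_l-K_n,z,v)\notin R_n$. At the start of stage $l$ we know $K_l$, and we have made finitely many promises, all intact. We then attend to one task from the following countable list, according to a schedule in which each task occurs infinitely often.
\begin{itemize}
\item[(T1)] Given $e$: if there is an $m$ such that $em$ is defined and both $(l,em,0)$ and $(l,em,1)$ are intact, make both promises for one such $m$.
\item[(T2)] Given $(n,z,v)$: make this promise if it is intact.
\item[(T3)] Given $(n,\langle 1,e\rangle,v)$ and a table $s$: do nothing unless this promise has been made and $s\subseteq\theta_l$. In that case $s$ is $(n,K_l-K_n)$-permitted. By b) there is an $a\in[s]$ such that $ea$ is undefined or $(n,ea,v)$ is intact. Choose such an $a$, and if $ea$ is defined, make the promise $(n,ea,v)$.
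\end{itemize}
By c), for each promise made so far, only finitely many choices of $k_l$ would prevent it from being intact at stage $l+1$. We end the stage by choosing $k_l\notin K_l$ so that all promises stay intact.
\begin{quote}{\sl Claim 2: if $z\in J_\cF(\{v\})$, then no promise $(n,z,v)$ is ever made.}\end{quote}
Use induction on $z$. By a), $(n,\langle 0,v\rangle,v)$ is never intact. Suppose $z=\langle 1,e\rangle$, where for some finite $s\subseteq\theta$ all $ea$ with $a\in[s]$ are defined and satisfy the claim. If $(n,z,v)$ were promised, then at a sufficiently late stage (T3) would make a promise $(n,ea,v)$ with $a\in[s]$. This contradiction proves Claim 2.
\medskip

\noindent Finally, let $e$ represent a set $Y$, and let $n$ be a stage at which we attend to (T1) for $e$. By Claim 2 no promises are made at that stage. So for each $m$ there is a $v$ with $(\emptyset,em,v)\in R_n$. At some stage $l\geq n$ we attend to (T2) for $(n,em,Y(m))$. By Claim 2 this promise is not made either, so $(K_l-K_n,em,Y(m))\in R_n$. Claim 1 now gives
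$$Y(m)=v\quad\Longleftrightarrow\quad(\emptyset,em,v)\in R_n.$$
Hence $Y$ is hyperarithmetical in $X_0\oplus\cdots\oplus X_{n-1}$, and $Y\in\cI$. A Turing ideal is determined by the sets it contains, so $\Rep(\cF)=\cI$.\end{proof}

We can change the shape of a filter considerably without changing its functions.
\begin{lemma}\label{transfer} Let $\cF\subseteq\cG$ be filters. Suppose that every set of the form $\{a\,|\,ea\in J_\cF(\{v\})\}$ which belongs to $\cG$ belongs to $\cF$. Then $J_\cG(\{v\})=J_\cF(\{v\})$ for all $v$.
\end{lemma}
\begin{proof} The hypothesis implies that $J_\cF(\{v\})$ satisfies the conditions defining $J_\cG(\{v\})$. The other inclusion is \ref{compare}i).\end{proof}

Filters $\cG$ and $\cH$ are {\em Kat\v{e}tov equivalent\/} if there are maps $\pi,\iota:\N\to\N$ with $\pi^{-1}(H)\in\cG$ for all $H\in\cH$, and $\iota^{-1}(G)\in\cH$ for all $G\in\cG$.
\begin{corollary}\label{katetov} Let $\cI$ be a countable Turing ideal closed under hyperarithmetical reducibility.
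\begin{rlist}
\item Every free filter $\cH$ is Kat\v{e}tov equivalent to a free filter $\cG$ with $\Rep(\cG)=\cI$.
\item There is an infinite set $A$ such that $\Rep(\{\{m\in A\,|\,m\geq n\}\,|\,n\in\N\})=\cI$.
\end{rlist}
\end{corollary}
\begin{proof} By \ref{filters}, $\cI=\Rep(\cF)$ for a free filter with a base $F_0\supseteq F_1\supseteq\cdots$. Let $D_0,D_1,\ldots$ list the sets of the form $\{a\,|\,ea\in J_\cF(\{v\})\}$ which are not in $\cF$. Each $F_i-D_r$ is infinite. So we can choose pairwise disjoint nonempty finite sets $E_i\subseteq F_i$ with $E_i\not\subseteq D_r$ for all $r\leq i$. Put
$$\cG=\{D\subseteq\N\,|\,\{i\,|\,E_i\subseteq D\}\in\cH\}.$$
This is a free filter which includes $\cF$ and contains no $D_r$. By \ref{transfer}, $\Rep(\cG)=\cI$. For the Kat\v{e}tov equivalence, let $\pi$ send $E_i$ to $i$ (and be arbitrary elsewhere), and let $\iota(i)=\min E_i$. If $\cH$ is the cofinite filter, $\cG$ is generated by the tails of $A=\bigcup_iE_i$; with \ref{compare}i) this gives ii).\end{proof}

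The filters in ii) are $F_\sigma$, so lightface definability is essential in \ref{KNthm}. It can be weakened as follows.
\begin{proposition}\label{definable} If a free filter $\cF$ is $\Sigma^1_1$ or $\Pi^1_1$, then $\Rep(\cF)$ is the set of hyperarithmetical functions.
\end{proposition}
\begin{proof} One inclusion follows from \ref{hypclosed}. For the other, let $\cB=\cF$ if $\cF$ is $\Pi^1_1$, and $\cB=\{D\,|\,\N-D\notin\cF\}$ otherwise. Then $\cB$ is an upwards closed $\Pi^1_1$ family, $\cF\subseteq\cB$, and every member of $\cB$ meets every member of $\cF$. We have $z\in J_\cB(\{v\})$ iff for all $q\subseteq\N$:
$$z\in q\ \vee\ \langle 0,v\rangle\notin q\ \vee\ \exists e(\{a\,|\,ea\in q\}\in\cB\ \wedge\ \langle 1,e\rangle\notin q).$$
This is a $\Pi^1_1$ relation. If $e$ represents $f$ with respect to $\cF$, then by \ref{compare}, $f(n)=v$ iff $en\in J_\cB(\{v\})$. A total function with a $\Pi^1_1$ graph is hyperarithmetical.\end{proof}

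\noindent {\bf Remark}. This fails for $\Delta^1_2$ filters: the filter of sets which contain almost all initial segments of $\cO$ represents $\cO$.

\section{Spector classes}
The following notion is due to Moschovakis (\cite{Mos}, Chapter 9; see also \cite{Kec}).
\begin{definition}\em A {\em Spector class\/} is a collection $\Gamma$ of relations on $\N$ such that:
\begin{alist}
\item $\Gamma$ contains the recursive relations and is closed under recursive substitutions, $\wedge$, $\vee$, and the number quantifiers $\exists$ and $\forall$;
\item for each $k$ there is a $(k+1)$-ary $U\in\Gamma$ whose sections $\{\vec x\,|\,U(e,\vec x)\}$ are exactly the $k$-ary relations in $\Gamma$;
\item each $P\in\Gamma$ has a {\em norm}: a map $\nu$ from $P$ to the ordinals, extended by $\infty$ outside $P$, for which the following relations are in $\Gamma$:
$$x\leq^*y\ \Leftrightarrow\ x\in P\wedge\nu(x)\leq\nu(y),\qquad x<^*y\ \Leftrightarrow\ x\in P\wedge\nu(x)<\nu(y).$$
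\end{alist}
We write $\Fun(\Gamma)$ for the set of total functions $\N\to\N$ with graph in $\Gamma$.
\end{definition}
Examples are $\Pi^1_1$ and $\Sigma^1_2$, for which $\Fun(\Gamma)$ consists of the hyperarithmetical and the $\Delta^1_2$ functions. By b), $\Gamma$ is countable. Norms can be taken injective on $P$, by comparing codes when there is a tie.

The next lemma is standard. We include the proof in order to have the exact form we need.
\begin{lemma}\label{spector} Let $\Gamma$ be a Spector class.
\begin{rlist}
\item For each $R(\vec x,y)$ in $\Gamma$ there is a partial function with graph in $\Gamma$ which selects a $y$ with $R(\vec x,y)$ whenever there is one, and is undefined otherwise.
\item If $\phi(\vec x,S)$ is built from relations in $\Gamma$ and atoms $S(\vec t\,)$ by $\wedge,\vee,\exists,\forall$, then the least fixed point of $\phi$ is in $\Gamma$.
\item There are a set $W\in\Gamma$ and total functions $f_w$ for $w\in W$ with the following properties. The relation `$w\in W$ and $f_w(m)=y$' is in $\Gamma$. Every member of $\Fun(\Gamma)$ is some $f_w$. For each partial $\psi$ with graph in $\Gamma$ there is an $e$ such that $\langle e,n\rangle\in W$ and $f_{\langle e,n\rangle}(0)=\psi(n)$ whenever $\psi(n)$ is defined.
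\end{rlist}
\end{lemma}
\begin{proof} i) Take an injective norm on $R$ and select the $y$ with $\forall y'((\vec x,y)\leq^*(\vec x,y'))$.

ii) Let $U(e,m,\vec x)$ be universal, with a norm. Choose $e$ such that for all $m,\vec x$,
$$U(e,m,\vec x)\ \Leftrightarrow\ \phi(\vec x,\{\vec y\,|\,(m,m,\vec y)<^*(m,m,\vec x)\}),$$
and put $I=\{\vec x\,|\,U(e,e,\vec x)\}$. By induction on the norm, $I$ is included in the least fixed point. If $\vec x\notin I$, the set displayed on the right (for $m=e$) is $I$, so $\phi(\vec x,I)$ fails. Hence $I$ is closed under $\phi$ and is the least fixed point.

iii) Apply i) to a universal relation $U(e,n,m,y)$, obtaining a partial function $\Psi(e,n,m)$. Every binary partial function with graph in $\Gamma$ is $\Psi(e,-,-)$ for some $e$. Let $W$ be the set of those $\langle e,n\rangle$ for which $\Psi(e,n,-)$ is total, and let $f_{\langle e,n\rangle}$ be this function.\end{proof}

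A free ultrafilter $\cU$ gives a quantifier: $\cU x\,\chi(x)$ means $\{x\,|\,\chi(x)\}\in\cU$, in words `for $\cU$-most $x$'. Consider formulas $\phi(\vec x,S)$ built from equations and negated equations of arithmetic, and atoms $S(\vec t\,)$, by $\wedge,\vee,\exists,\forall,\cU$. Let $I_\phi$ be the least fixed point of such a formula. The relations $\{\vec y\,|\,(\vec c,\vec y)\in I_\phi\}$, with numerical parameters $\vec c$, form the class $\IND(\cU)$. The following is the case of a self-dual quantifier in a general theorem on monotone quantifiers (\cite{Mos}, Chapter 9; \cite{Acz}).
\begin{theorem}[Aczel, Moschovakis]\label{ind} $\IND(\cU)$ is a Spector class.
\end{theorem}

\section{Ultrafilters}
Ultrafilters were studied as type 2 objects by Blass (\cite{Bla}). Our first statement is an analogue, for local operators, of the known connection between inductive definitions with a quantifier and recursion in that quantifier (see \cite{Acz}).
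\begin{proposition}\label{ultranec} With respect to a free ultrafilter $\cU$, a partial function is representable if and only if it has an extension with graph in $\IND(\cU)$.
\end{proposition}
\begin{proof} The relation $z\in J_\cU(\{v\})$ is in $\IND(\cU)$ by its definition, and by \ref{compare}ii) each $z$ has at most one such $v$. So if $e$ represents $\psi$, then $\{(n,v)\,|\,en\in J_\cU(\{v\})\}$ is the graph of a suitable extension.

Conversely, let $\psi$ have graph $\{(n,v)\,|\,(\vec c,n,v)\in I_\phi\}$. We consider sentences of the language described before \ref{ind}, and interpret $S$ as $I_\phi$. Define sets $T_\alpha$ of sentences by recursion on the ordinal $\alpha$, writing $T_{<\alpha}$ for the union of the earlier ones. $T_\alpha$ is the least set which
\begin{itemize}
\item[] contains the true equations and negated equations;
\item[] contains $S(\vec t\,)$ if $\phi(\vec t\,)\in T_{<\alpha}$;
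\item[] contains $\exists x\chi$, $\forall x\chi$, $\cU x\chi$ if $\chi(i)\in T_{<\alpha}$ for some, all, $\cU$-most $i$, respectively;
\item[] contains a conjunction if it contains both parts, and a disjunction if it contains one.
\end{itemize}
The $T_\alpha$ increase, and their union is the set of true sentences because $I_\phi$ is the least fixed point. The set $T_0$ is recursive.

For $a\in\N$ define an effective operation $\chi\mapsto\chi[a]$ on sentences. It fixes equations and negated equations, commutes with $\wedge$ and $\vee$, and satisfies
$$\begin{array}{rclcrcl}
S(\vec t\,)[a]&=&\phi(\vec t\,)&\quad&(\cU x\chi)[a]&=&\chi(a)\\[1mm]
(\exists x\chi)[a]&=&\bigvee_{i\leq a}\chi(i)&&(\forall x\chi)[a]&=&\bigwedge_{i\leq a}\chi(i).
\end{array}$$
For each $\chi$, the following holds for $\cU$-most $a$:
\begin{itemize}
\item[$(*)$] if $\chi$ is false then $\chi[a]$ is false; and if $\chi\in T_\alpha$ with $\alpha>0$, then $\chi[a]\in T_{<\alpha}$.
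\end{itemize}
For atomic sentences this holds for all $a$, and for sentences starting with $\exists$ or $\forall$ it holds for all large $a$. For $\cU x\chi$ it follows from the definitions; in the false case we use that $\cU$ is an ultrafilter. The property passes to conjunctions and disjunctions since $\cU$ is a filter.

By the recursion theorem, define $\rho$ on finite lists of sentences:
$$\rho(\chi_0,\ldots,\chi_k)=\left\{\begin{array}{ll}\langle 0,v\rangle&\text{if $v$ is least with $\chi_v\in T_0$}\\
\langle 1,\lambda a.\rho(\chi_0[a],\ldots,\chi_k[a])\rangle&\text{if no $\chi_v$ is in $T_0$.}\end{array}\right.$$
If $\chi_v$ is the only true sentence in the list, then $\rho(\chi_0,\ldots,\chi_k)\in J_\cU(\{v\})$. This follows from $(*)$ by induction on the least $\alpha$ with $\chi_v\in T_\alpha$. Therefore
$$\lambda n.\langle 1,\lambda a.\rho(S(\vec c,n,0),\ldots,S(\vec c,n,a))\rangle$$
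represents $\psi$: when $\psi(n)$ is defined, every $a\geq\psi(n)$ gives such a list.\end{proof}

We turn to the construction of ultrafilters. An ultrafilter decides every set, so we must prevent its decisions from producing unwanted functions. We build a transfinite chain of sets, decreasing modulo finite sets, which makes all decisions that matter within a given Spector class. This is reminiscent of the maximal $\Pi^1_1$ set of Kreisel and Sacks (\cite{KS}). The additional difficulty is that all functions of the class have to be coded into the chain. For this, each set in the chain assigns its elements to later stages in advance.
\begin{theorem}\label{tower} For every Spector class $\Gamma$ there is an infinite set $A$ with the following property. With respect to any free filter containing $A$, a partial function is representable if and only if it has an extension with graph in $\Gamma$.
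\end{theorem}
\begin{proof} Take $W$ and $f_w$ as in \ref{spector}iii). An injective norm on $W$ gives a well-ordering $\prec$ of $W$.
\medskip

\noindent {\em Step 1: the chain}. Fix a recursive function $t$ on $\N$ whose values are pairs $(w,\sigma)$ of a number and a binary string, and which takes each such value infinitely often. If $B$ is infinite and $a\in B$, the {\em address of $a$ in $B$\/} is $t(i)$, where $i$ is the number of elements of $B$ below $a$. Every address belongs to infinitely many elements of $B$.

We define infinite sets $B_w$, for $w\in W$, by recursion along $\prec$. Suppose $B_u$ is known for all $u\prec w$. Let $Z_w$ be a set which codes, in some fixed recursive way, the number $w$, the graph of $f_w$, the restriction of $\prec$ to $\{u\,|\,u\preceq w\}$, and the set $\{\langle u,x\rangle\,|\,u\prec w,\ x\in B_u\}$.

Say that $a$ {\em arrives at $w$ with label $\sigma$\/} if there are $u_0\prec\cdots\prec u_r=w$ and strings $\sigma_0,\ldots,\sigma_r=\sigma$ (where $r\geq 0$) such that
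\begin{itemize}
\item[] the address of $a$ in $\N$ is $(u_0,\sigma_0)$, and
\item[] for $i<r$, $a\in B_{u_i}$ and the address of $a$ in $B_{u_i}$ is $(u_{i+1},\sigma_{i+1})$.
\end{itemize}
The two sequences, and so the label, are determined by $a$ and $w$. We ensure:
\begin{itemize}
\item[(B1)] $B_w\subseteq^*B_u$ for all $u\prec w$;
\item[(B2)] each $a\in B_w$ arrives at $w$ with a label which is an initial segment of $Z_w$, and different elements have different labels;
\item[(B3)] on $B_w$ the function $f_w$ is everywhere zero or nowhere zero.
\end{itemize}
To this end, define $b_0<b_1<\cdots$ as follows: $b_i$ is the least number above the earlier ones which arrives at $w$ with label $Z_w{\upharpoonright}i$, and which lies in $B_u$ for all $u\prec w$ with $u\leq i$ as numbers.

Such a number exists. Among the finitely many $u$ just mentioned, let $u^*$ be the largest for $\prec$. Infinitely many elements of $B_{u^*}$ have address $(w,Z_w{\upharpoonright}i)$ in $B_{u^*}$. By (B2) for $u^*$ they arrive at $u^*$, hence at $w$ with the required label. By (B1) for $u^*$ almost all of them lie in the other sets $B_u$. If there is no such $u$ at all, use addresses in $\N$.

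Let $B_w$ be $\{b_i\,|\,f_w(b_i)=0\}$ if this set is infinite, and $\{b_i\,|\,f_w(b_i)\neq 0\}$ otherwise. Then (B1)--(B3) hold. The construction shows that there is a single arithmetical formula $\chi$ with
$$B_w=\{x\,|\,\chi(x,Z_w)\}\qquad\text{for all }w\in W.$$
Let $\cF=\{D\,|\,B_w\subseteq^*D\text{ for some }w\in W\}$. By (B1) it is a countably generated free filter.
\medskip

\noindent {\em Step 2: representable functions have extensions in $\Gamma$}. We first show that $\{(w,x,B_w(x))\,|\,w\in W\}$ is in $\Gamma$. For $w\in W$, both $f_w(m)=y$ and its negation are expressed by relations in $\Gamma$. By the norm, the same holds for the restriction of $\prec$ to $\{u\,|\,u\preceq w\}$. Let $S$ be a ternary variable. Express `$u\prec w$ and $x\in B_u$' and its negation by
$$u<^*w\wedge S(u,x,1)\qquad\text{and}\qquad w\leq^*u\vee(u<^*w\wedge S(u,x,0)).$$
Push the negations in $\chi$ and $\neg\chi$ inwards, and substitute these descriptions for the atoms $y\in Z_w$ and $y\notin Z_w$. We obtain formulas $\chi^1$ and $\chi^0$, positive in $S$, which consult $S(u,-,-)$ only for $u\prec w$. By induction along $\prec$, the least fixed point of
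$$w\in W\wedge((i=1\wedge\chi^1(w,x,S))\vee(i=0\wedge\chi^0(w,x,S)))$$
is $\{(w,x,B_w(x))\,|\,w\in W\}$. It is in $\Gamma$ by \ref{spector}ii).

Now `$D\in\cF$' has the form
\begin{equation}\label{quant}\exists w\,\exists n\,(w\in W\wedge\forall a\,(a<n\vee B_w(a)=0\vee a\in D)),\end{equation}
which is positive in $D$ and in relations from $\Gamma$. So, by \ref{spector}ii) again, the relation $z\in J_\cF(\{v\})$ is in $\Gamma$. As in the first paragraph of the proof of \ref{ultranec}, each partial function representable with respect to $\cF$ has an extension with graph in $\Gamma$.
\medskip

\noindent {\em Step 3: functions in $\Gamma$ are representable}. Let $i$ be the following machine with oracle $g$. On input $\langle w,n,a\rangle$ it starts with $(u,\sigma)=t(a)$. As long as $u\neq w$, it replaces $(u,\sigma)$ by $t(\sum_{x<a}g(\langle u,x\rangle))$. When $u=w$ it outputs $\sigma(n)$. Let $\kappa$ be the function which \ref{jump} gives for $\chi$. By the recursion theorem there is a total recursive $h$ with
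$$h(w)=\lambda n.\langle 1,\lambda a.\tau(i,\gamma,\langle w,n,a\rangle)\rangle,\qquad\text{where }\gamma=\lambda\langle u,x\rangle.\kappa(h(u))x.$$
We show by induction along $\prec$ that $h(w)$ represents $Z_w$ with respect to $\cF$. By the induction hypothesis, $\gamma$ represents the partial function $g(\langle u,x\rangle)=B_u(x)$, defined for $u\prec w$. Fix $n$. By (B2), almost all $a\in B_w$ arrive at $w$ with a label which is an initial segment of $Z_w$ of length greater than $n$. For such $a$ the machine follows the sequence $u_0\prec\cdots\prec u_r=w$, consults $g$ only on its domain, and outputs $Z_w(n)$. These $a$ form a set in $\cF$. By \ref{oracle}ii), $h(w)n\in J_\cF(\{Z_w(n)\})$.

Since $f_w(0)$ is computed from $Z_w$ uniformly, \ref{oracle}ii) and \ref{spector}iii) now show that every partial function with graph in $\Gamma$ is representable with respect to $\cF$.
\medskip

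\noindent {\em Step 4: the set $A$}. We claim that if $D,D'\in\Gamma$ and $D\cup D'\in\cF$, then $D\in\cF$ or $D'\in\cF$. Let $B\subseteq D\cup D'$ be a cofinite subset of some $B_u$. The complement of $B$ is in $\Gamma$. By \ref{spector}i) there is an $f\in\Fun(\Gamma)$ such that $f(a)=0$ implies $a\in D$, and $f(a)\neq 0$ implies $a\in D'$ or $a\notin B$. Write $f=f_w$. By (B3), $B_w\subseteq D$ or $B_w\cap B\subseteq D'$. This proves the claim.

Let $D_0,D_1,\ldots$ list the subsets of $\N$ in $\Gamma$ which are not in $\cF$, and let $F_0\supseteq F_1\supseteq\cdots$ be a base of $\cF$. By the claim, each set $F_i-(D_0\cup\cdots\cup D_i)$ is infinite. Choose $a_0<a_1<\cdots$ with $a_i$ in the $i$-th of these sets, and put $A=\{a_i\,|\,i\in\N\}$.

Let $\cG$ be a free filter containing $A$. Then $\cF\subseteq\cG$, and $\cG$ contains no $D_r$, because $A\cap D_r$ is finite. So $\cF$ and $\cG$ contain the same sets from $\Gamma$. By Step 2 and \ref{transfer}, $J_\cG(\{v\})=J_\cF(\{v\})$ for all $v$. Steps 2 and 3 now give the theorem.\end{proof}

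\begin{theorem}\label{ultra} A set $\cI$ of functions is of the form $\Rep(\cU)$ for a free ultrafilter $\cU$ if and only if $\cI=\Fun(\Gamma)$ for a Spector class $\Gamma$. In that case, every free ultrafilter is carried by some permutation of $\N$ to an ultrafilter $\cU$ with $\Rep(\cU)=\cI$.
\end{theorem}
\begin{proof} Necessity follows from \ref{ind} and \ref{ultranec}. Given $\Gamma$, take $A$ as in \ref{tower}. Any free ultrafilter contains an infinite, coinfinite set, and some permutation maps that set into $A$. The image of the ultrafilter then contains $A$.\end{proof}

\noindent {\bf Remark}. By a theorem of Sacks (\cite{Sac}; see also \cite{Kec}), the sets $\Fun(\Gamma)$ are also exactly the 1-sections of normal type 2 functionals.
\medskip

The theorems \ref{filters} and \ref{ultra} describe different classes of ideals. Write $\cO^{(n)}$ for the $n$-th hyperjump of $\emptyset$.
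\begin{corollary}\label{separate} Let $\cI$ be the set of functions recursive in some $\cO^{(n)}$. Then $\cI=\Rep(\cF)$ for some free filter $\cF$, but for no free ultrafilter.
\end{corollary}
\begin{proof} The first assertion follows from \ref{filters}. Suppose $\cI=\Fun(\Gamma)$, and take $W$ and $f_w$ as in \ref{spector}iii). Let $R(n,g)$ say that $g$ is the characteristic function of $\{\langle i,x\rangle\,|\,i\leq n,\ x\in\cO^{(i)}\}$. This relation is $\Pi^1_1$, so it expresses the well-foundedness of a tree which is recursive uniformly in $n$ and $g$. Well-foundedness is given by a positive induction. Hence `$w\in W$ and $R(n,f_w)$' is in $\Gamma$, by \ref{spector}ii). Then
$$h(\langle n,m\rangle)=y\ \Leftrightarrow\ \exists w(w\in W\wedge R(n,f_w)\wedge f_w(m)=y)$$
defines a function in $\Fun(\Gamma)$ which computes every $\cO^{(n)}$. No member of $\cI$ does so.\end{proof}

Harrington proved that every Spector class is the class of inductive relations of some monotone quantifier (see \cite{Kec}). Our construction shows that on $\N$ an ultrafilter suffices.
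\begin{corollary}\label{harrington} Every Spector class $\Gamma$ is $\IND(\cU)$ for some free ultrafilter $\cU$.
\end{corollary}
\begin{proof} Let $\cF$ and $A$ be as in the proof of \ref{tower}, let $\cU$ be a free ultrafilter containing $A$, and put $\Gamma'=\IND(\cU)$.

Given a formula $\phi$, replace the quantifier $\cU$ by $\cF$, written out as in (\ref{quant}). The resulting least fixed point $I$ is in $\Gamma$, and $I\subseteq I_\phi$ since $\cF\subseteq\cU$. When $S$ is read as $I$, all subformulas define relations in $\Gamma$, and on these $\cF$ and $\cU$ agree. So $I$ is closed under $\phi$, and $I=I_\phi$. Thus $\Gamma'\subseteq\Gamma$.

By \ref{ultranec} and \ref{tower}, each partial function with graph in $\Gamma$ has an extension with graph in $\Gamma'$. By diagonalization choose $V\in\Gamma'$ whose complement is not in $\Gamma'$. Its complement is not in $\Gamma$ either, for otherwise its characteristic function would have graph in $\Gamma$, hence in $\Gamma'$.

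Let $P\subseteq\N$ be in $\Gamma$, and take a norm for $\Gamma$ on $(\{0\}\wedge P)\cup(\{1\}\wedge V)$. For each $x\in P$ there is a $y\in V$ with $\langle 0,x\rangle\leq^*\langle 1,y\rangle$; otherwise this inequality would define the complement of $V$. For $y\in V$ let $\psi(\langle x,y\rangle)$ be $1$ if $\langle 0,x\rangle\leq^*\langle 1,y\rangle$, and $0$ if $\langle 1,y\rangle<^*\langle 0,x\rangle$. The graph of $\psi$ is in $\Gamma$; let $\psi'$ be an extension with graph in $\Gamma'$. Then $x\in P$ iff $\exists y(y\in V\wedge\psi'(\langle x,y\rangle)=1)$, so $P\in\Gamma'$.\end{proof}

\noindent {\bf Open Problem}. For ultrafilters, \ref{ultranec} and \ref{tower} classify the representable partial functions. For arbitrary families and filters we have classified the total ones only. Which classes of partial functions occur there?

\section{True arithmetic}
We can now place the theorem on Pitts' subtopos from \cite{LvO} in a general picture.
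\begin{theorem}\label{true} Consider families $\cA$ with $\emptyset\notin\cA$.
\begin{rlist}
\item $\Eff_\cA$ satisfies true arithmetic if and only if $\Rep(\cA)$ contains the arithmetical functions. In particular it does so whenever $\cA$ is a free filter.
\item The sets $\Rep(\cA)$ for which this happens are exactly the countable Turing ideals containing the arithmetical functions, and the set of all functions. So there is a basic subtopos which satisfies true arithmetic and has only the arithmetical functions.
\item If $\cA$ is finite and $\Eff_\cA$ satisfies true arithmetic, then $\Eff_\cA$ is equivalent to {\rm Set}.
\end{rlist}
\end{theorem}
\begin{proof} One direction of i) is \ref{LvOtrue}, and it applies to free filters by \ref{hypclosed}. For the other direction we use the realizability description of truth in $\Eff_\cA$ (\cite{LvO}, section 6). If true arithmetic holds then, the topos being nontrivial, a sentence has a realizer precisely if it is true. Let $e$ realize $\forall x(\phi(x)\vee\neg\phi(x))$. Then $en\in J_\cA(p_n)$, where $p_n$ is the set of realizers of $\phi(n)\vee\neg\phi(n)$. The first component of every element of $p_n$ is $0$ if $\phi(n)$ is true, and $1$ otherwise. By \ref{oracle}i), the set defined by $\phi$ is representable.

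Part ii) follows from i) and \ref{ideals}. In iii), $\Rep(\cA)$ contains a nonrecursive function by i), so \ref{finite}, \ref{countable} and \ref{HP} apply.\end{proof}

Lee and van Oosten asked whether Pitts' operator decides only the arithmetical sets. By \cite{vO} it does not, and by \ref{hypclosed} no free filter does. Part ii) shows that there are nevertheless basic local operators which decide exactly these sets.

\begin{small}
\begin{thebibliography}{99}
\bibitem{ASM} J.~Abou Samra and D.A.~Madore. An order-reversing embedding of Turing degrees into Arthur--Nimue--Merlin degrees. arXiv:2603.19946, 2026.
\bibitem{Acz} P.~Aczel. Quantifiers, games and inductive definitions. In {\em Proceedings of the Third Scandinavian Logic Symposium}, pages 1--14. North-Holland, 1975.
\bibitem{BD} J.E.~Baumgartner and P.~Dordal. Adjoining dominating functions. {\em Journal of Symbolic Logic}, 50:94--101, 1985.
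\bibitem{Bla} A.~Blass. Kleene degrees of ultrafilters. In {\em Recursion Theory Week}, Lecture Notes in Mathematics 1141, pages 29--48. Springer, 1985.
\bibitem{Hyl} J.M.E.~Hyland. The effective topos. In {\em The L.E.J.~Brouwer Centenary Symposium}, pages 165--216. North-Holland, 1982.
\bibitem{Kec} A.S.~Kechris. On Spector classes. In {\em Cabal Seminar 76--77}, Lecture Notes in Mathematics 689. Springer, 1978.
\bibitem{Kih} T.~Kihara. Lawvere-Tierney topologies for computability theorists. {\em Transactions of the American Mathematical Society, Series B}, 10:48--85, 2023. arXiv:2106.03061.
\bibitem{KN} T.~Kihara and M.~Ng. The game-theoretic Kat\v{e}tov order and idealised effective subtoposes. arXiv:2602.08138, 2026.
\bibitem{KS} G.~Kreisel and G.E.~Sacks. Metarecursive sets. {\em Journal of Symbolic Logic}, 30:318--338, 1965.
\bibitem{LvO} S.~Lee and J.~van Oosten. Basic subtoposes of the effective topos. {\em Annals of Pure and Applied Logic}, 164:866--883, 2013. arXiv:1201.2571.
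\bibitem{Mos} Y.N.~Moschovakis. {\em Elementary Induction on Abstract Structures}. North-Holland, 1974.
\bibitem{vO} J.~van Oosten. Realizability with a local operator of A.M.~Pitts. {\em Theoretical Computer Science}, 546:237--243, 2014. arXiv:1301.0735.
\bibitem{Pitts} A.M.~Pitts. {\em The Theory of Triposes}. PhD thesis, University of Cambridge, 1981.
\bibitem{Sac} G.E.~Sacks. The 1-section of a type $n$ object. In {\em Generalized Recursion Theory}, pages 81--93. North-Holland, 1974.
\bibitem{SacHRT} G.E.~Sacks. {\em Higher Recursion Theory}. Springer, 1990.
\bibitem{Spe} C.~Spector. On degrees of recursive unsolvability. {\em Annals of Mathematics}, 64:581--592, 1956.
\end{thebibliography}
\end{small}
\end{document}
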